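\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\A{{\mathbf A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GU}{GU}

\begin{document}

\title{Multivariate Rankin-Selberg integrals and cup products of Eisenstein classes on $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that over a CM field, in regular weight, every top-degree cuspidal cohomology class of $\GL_n$ is a finite sum of cup products of two Eisenstein classes built from Hecke characters. In arbitrary weight we determine the cuspidal part of the span of these products in terms of twisted $L$-values. This is an analogue in every rank of theorems of Borisov and Gunnells. On $\GL_4$, the three-variable integral of Pollack and Shah gives a second factorization, with two degenerate Eisenstein classes. The archimedean input is a principal value formula, which expresses the period at the complex places as the integral of a positive function.
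\end{abstract}

\maketitle

\section{Introduction}

The oldest Rankin-Selberg integral in more than one variable is Rankin's integral of a cusp form on $\GL_2$ against two Eisenstein series. Read backwards, it says that cusp forms can be built from Eisenstein series by multiplication. Kohnen and Zagier \cite{kz} carried this out in level one. Borisov and Gunnells \cite{bg1,bg2} showed that in any level, modulo Eisenstein series, such products span all cusp forms of weight at least three. In weight two they span the part cut out by the non-vanishing of a central $L$-value.

Integrals of a cusp form against two Eisenstein series also exist in higher rank. The integral of Jacquet and Shalika \cite{js81} has this shape when one of its cusp forms is replaced by a Borel Eisenstein series. Bump, Friedberg, and Ginzburg \cite{bfg} found one on $\GSp_4$. Pollack and Shah \cite{ps} found one on $\GL_4$, which represents all three fundamental $L$-functions. Three-variable integrals in every rank are due to Loh and to Ma; see \cite{ma}. All of these satisfy Ginzburg's dimension equation \cite{ginz}. For parabolics $P$, $Q$ and a Borel $B$ of $G=\GL_n$ it reads
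\begin{equation}\label{eqn:dim}
\dim G/B+\dim G/P+\dim G/Q=n^2-1 .
\end{equation}
At a complex place, the three terms on the left are cohomological degrees and the right side is the dimension of the symmetric space. So (\ref{eqn:dim}) is exactly the degree condition for a triple cup product. We use this to build cuspidal cohomology from Eisenstein cohomology.

Here are the results; Section \ref{sec:gln} has the definitions. Let $F$ be a CM field of degree $2r$ and let $n\ge 2$. The cuspidal cohomology of $\GL_{n/F}$, taken in the limit over all levels, lies in the degrees from
\[b=r\,\frac{n(n-1)}{2}\qquad\text{to}\qquad t=b+r(n-1).\]
To a parabolic $P$ and suitable Hecke characters we attach Eisenstein classes of degree $r\dim G/P$. A cup product of two classes is always followed by an equivariant map of coefficient systems.

\begin{theorem}\label{thm:gln}
Consider the cup products of an Eisenstein class for $B$ with an Eisenstein class for the parabolic of type $(n-1,1)$.
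\begin{enumerate}
\item If the coefficient system has regular highest weight, every cuspidal class of degree $t$ is a finite sum of these products.
\item Let $\pi$ be a cohomological cuspidal representation of any weight. The degree $t$ cohomology attached to $\widetilde\pi$ lies in the span of these products if and only if, for each $1\le i\le n-1$, there is a Hecke character $\chi$ of type $i$ with $L(\pi\otimes\chi,\frac12)\neq0$.
\end{enumerate}
\end{theorem}

Type $i$ means that the infinity type of $\chi$ falls in the $i$th gap between the exponents of $\pi_\infty$. All $L$-functions are complete unless they carry a superscript $S$. There is no self-duality hypothesis, so the classes in question need not come from any known lifting.

\begin{theorem}\label{thm:gl4}
Let $n=4$, and let $P$ and $Q$ have types $(2,2)$ and $(1,2,1)$. In regular weight, every cuspidal class of degree $9r$ is a finite sum of cup products of an Eisenstein class of degree $4r$ for $P$ with one of degree $5r$ for $Q$.
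\end{theorem}

Both theorems rest on Proposition \ref{prop:criterion}. It says that if such an integral is non-zero on some vectors, and the coefficient systems can be paired, then the cup product is non-zero. Statements of this kind are known as non-vanishing hypotheses. Sun \cite{sun1} proved the hypothesis for $\GL_n\times\GL_{n-1}$. The case of $\GL_n\times\GL_n$ is treated by Dong--Xue \cite{dx} and Jin--Liu--Sun \cite{jls}, whose work is an alternative source for the archimedean step in Theorem \ref{thm:gln}. Pairings of cuspidal classes with Eisenstein classes have long been used for period relations, for instance in \cite{mahn} and \cite{jlls}. Sun \cite{sun2} also gave a general algebraic construction of functionals that do not vanish on cohomology; their continuity is studied in \cite{cont}.

We instead write the functional as a principal value over an open orbit. (Open orbit integrals were compared with Rankin-Selberg integrals in \cite{llss}.) Its value on cohomology is then visibly non-zero. It also deforms holomorphically, so it can be matched with the global integral without any multiplicity one theorem at the cohomological point.

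The results have definite limits. Once the archimedean step is in place, the global arguments use only standard tools. We prove no new analytic property of an $L$-function. For singular weights, the criterion in Theorem \ref{thm:gln} involves central values, and we do not prove that it is always met. Real places, and hence the $\GU(2,2)$ integral of \cite{ps}, are not treated.

\section{The archimedean computation}\label{sec:arch}

In this section $G$ is any connected complex semisimple group, regarded as a real Lie group. Let $K$ be a maximal compact subgroup and write $\mathfrak g=\mathfrak k\oplus\mathfrak s$ with $\mathfrak s=i\mathfrak k$. Let $X=G/P$ be a flag variety of complex dimension $d$, with base point $o$ and canonical bundle $\omega_X$. Fix equivariant holomorphic line bundles $L$ and $M$ for which $V=H^0(X,L)$ and $W=H^0(X,M)$ are non-zero, hence irreducible. Set
\[\mathcal L=L\otimes\overline M^{-1}\otimes\overline\omega_X,\qquad I=I(L,M)=C^\infty(X,\mathcal L),\qquad \mathcal E=V^*\otimes\overline W.\]
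Thus $I$ is a principal series, possibly degenerate, and $\mathcal E$ is finite-dimensional.

\subsection{A cocycle}
Choose $K$-invariant Hermitian metrics on all bundles and on $W$, and a $K$-invariant K\"ahler form $\varpi$ on $X$. The metric on $M$ gives a smooth isomorphism $w\mapsto w^\sharp$ from $M$ to $\overline M^{-1}$ with $w^\sharp\overline w=\|w\|^2$. The metric on $W$ identifies $\mathcal E^*$ with $V\otimes W$ as a $K$-module.

For $Y\in\mathfrak g$, let $Y_X$ be the associated holomorphic vector field, and let $\theta_Y$ be the $(0,1)$-form obtained by contracting $\varpi$ with $Y_X$. Define $\kappa\in\Hom_K(\wedge^d\mathfrak s,I\otimes\mathcal E)$ by
\begin{equation}\label{eqn:kappa}
\kappa(Y_1,\dots,Y_d)(v\otimes w)=v\,w^\sharp\,\theta_{Y_1}\wedge\dots\wedge\theta_{Y_d}.
\end{equation}
For a product of groups, $\kappa$ is up to sign the exterior product of the cochains of the factors.

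\begin{lemma}\label{lem:cocycle}
The cochain $\kappa$ is a $(\mathfrak g,K)$-cocycle.
\end{lemma}
\begin{proof}
The group $K$ is transitive on $X$, and $\mathfrak g/\mathfrak k=\mathfrak p/(\mathfrak k\cap\mathfrak p)$. So evaluation at $o$ is an injective map of complexes
\[C^\bullet(\mathfrak g,K;I\otimes\mathcal E)\rightarrow C^\bullet(\mathfrak p,K\cap P;\mathcal L_o\otimes\mathcal E).\]
It suffices to show that the image $c$ of $\kappa$ is closed.

Let $G_0$ be the Levi subgroup of $P$ with compact form $K\cap P$, and let $\mathfrak n$ be the nilradical of $\mathfrak p$. The $\mathfrak s$-component of $Z\in\mathfrak p$ is $Y=(Z+Z^*)/2$, where $Z\mapsto-Z^*$ is the Cartan involution. Up to a scalar, $Y_X(o)$ is the class of $Z^*$ in $\mathfrak g/\mathfrak p$. This class vanishes for $Z\in\mathfrak g_0$ and is conjugate-linear in $Z\in\mathfrak n$. Hence
\[c=\mathrm{ev}\otimes\overline\sigma\otimes\beta.\]
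Here $\mathrm{ev}\in L_o\otimes V^*$ is evaluation, $\sigma\in M_o^{-1}\otimes W$, and $\beta$ is an alternating conjugate-multilinear $d$-form on $\mathfrak n$ with values in $\overline\omega_{X,o}$.

Each factor is $G_0$-invariant. The vector $\mathrm{ev}$ is even $P$-invariant. The vector $\sigma$ is fixed by $K\cap P$ and lies in a holomorphic representation of $G_0$. The form $\beta$ is invariant because $\omega_{X,o}\simeq\wedge^d\mathfrak n$.

Now $\mathfrak n\otimes_\R\C$ is the product of a holomorphic and an antiholomorphic factor. The first acts only on $V^*$, and it kills $\mathrm{ev}$. The second acts only on $\overline W$, and $\overline\sigma\otimes\beta$ is a cochain of top degree for it. So $c$ is a $G_0$-invariant $\mathfrak n$-cocycle, which is the same as a $(\mathfrak p,G_0)$-cocycle.
\end{proof}

\subsection{The open orbit}
Let $H\subseteq G$ be a connected complex semisimple subgroup in which $K\cap H$ is maximal compact. Assume that $\dim H=d$ and that $H$ has an open orbit $U$ in $X$. Fix a real basis $Y_1,\dots,Y_d$ of $\mathfrak s\cap\mathfrak h$. Then
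\[\Delta=Y_{1,X}\wedge\dots\wedge Y_{d,X}\in H^0(X,\omega_X^{-1})\]
is $H$-invariant, and its zero set is $X\setminus U$.

Let $N$ be another equivariant line bundle. For $\lambda\in\C$ set $I_\lambda=C^\infty(X,\mathcal L\otimes|N|^{2\lambda})$. The metric on $N$ identifies $I_\lambda$ with $I$ as a $K$-module. Stabilizers of points of $U$ are finite. So after replacing $N$ by a power, which only rescales $\lambda$, there is a nowhere vanishing $H$-invariant algebraic section $\Theta$ of $N$ over $U$.

\begin{theorem}\label{thm:arch}
Suppose $\mathcal E$ has a non-zero $H$-invariant linear form $\epsilon$. Then there are continuous $H$-invariant linear forms $\Lambda_\lambda$ on $I_\lambda$, holomorphic near $\lambda=0$, such that
\[(\Lambda_0\otimes\epsilon)\big(\kappa(Y_1,\dots,Y_d)\big)\neq0.\]
\end{theorem}
\begin{proof}
Because of the open orbit, $V^H$ and $W^H$ have dimension at most one. So $\epsilon$ corresponds to $\Phi\otimes\Psi$ with $\Phi\in V^H$ and $\Psi\in W^H$ non-zero. Neither section vanishes anywhere on $U$. For $f\in I$, the expression $f\overline\Psi/(\Phi\Delta)$ is a form of top degree on $U$. Put
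\[\Lambda_{\lambda,s}(f)=\int_U\frac{f\,\overline\Psi}{\Phi\,\Delta}\,\|\Theta\|^{-2\lambda}\,\|\Delta\|^{2s}.\]
This converges for bounded $\lambda$ and $\mathrm{Re}(s)$ large.

We claim that it extends to a holomorphic family of distributions on a region $|\lambda|<\delta$, $\mathrm{Re}(s)>-\delta$. The argument is the usual one for principal value currents \cite{hl}. Choose a resolution of $X$ that is an isomorphism over $U$ and makes the complement a normal crossing divisor. In local coordinates $x_j$, the integrand is a smooth form, holomorphic in $(\lambda,s)$, multiplied by $\prod_j|x_j|^{2\mu_j}x_j^{-a_j}$. Here $a_j\ge0$ is an integer and $\mu_j=m_js+m_j'\lambda$ with $m_j>0$. As distributions on $\C$,
\[|x|^{2\mu}x^{-a}=\frac{\partial_x^a\,|x|^{2\mu}}{\mu(\mu-1)\cdots(\mu-a+1)}.\]
The numerator is holomorphic for $\mathrm{Re}(\mu)>-1$ and vanishes at $\mu=0,\dots,a-1$. So the quotient is holomorphic for $\mathrm{Re}(\mu)>-1$, and the claim follows.

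Set $\Lambda_\lambda=\Lambda_{\lambda,0}$. The factor $\|\Theta\|^{-2\lambda}$ represents an invariant section of $|N|^{-2\lambda}$, so only $\|\Delta\|^{2s}$ fails to be $H$-invariant. Translation by $h\in H$ multiplies it by $u_h^s$, where $u_h$ is smooth and positive on all of $X$. Thus $\Lambda_{\lambda,s}(hf)=\Lambda_{\lambda,s}(u_h^sf)$ for $f\in I_\lambda$. Taking $s=0$ shows that $\Lambda_\lambda$ is invariant.

It remains to evaluate $\Lambda_0$ on $f=\Phi\,\Psi^\sharp\,\theta_{Y_1}\wedge\dots\wedge\theta_{Y_d}$. Locally write $\varpi=i\sum h_{jk}\,dx_j\wedge d\overline x_k$ and $Y_{a,X}=\sum_j y_{aj}\partial_j$. Then
\[\Delta=\det(y)\,\partial_1\wedge\dots\wedge\partial_d,\qquad
\theta_{Y_1}\wedge\dots\wedge\theta_{Y_d}=i^d\det(y)\det(h)\,d\overline x_1\wedge\dots\wedge d\overline x_d.\]
Both $\Phi$ and $\det(y)$ cancel. We are left with $f\overline\Psi/(\Phi\Delta)=c_d\|\Psi\|^2\varpi^d$, where $c_d\ne0$ depends only on $d$. This form is smooth on $X$, so
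\[\Lambda_0(f)=c_d\int_X\|\Psi\|^2\,\varpi^d\neq0.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:unique}
In the setting of Theorem \ref{thm:arch}, suppose $H$ has finitely many orbits on $X$. Suppose also that the stabilizer of each $x\notin U$ contains a one-dimensional torus acting non-trivially on $N_x$. For $\lambda$ near $0$, let $Z_\lambda$ be a continuous $H$-invariant linear form on $I_\lambda$, with $Z_\lambda(f)$ holomorphic for each $f\in I$. Then $Z_0$ is a multiple of $\Lambda_0$.
\end{lemma}
\begin{proof}
We use Bruhat's method \cite{kv}. A non-zero invariant form on $I_\lambda$ that is supported off $U$ yields a point $x\notin U$, an integer $k\ge0$, and a non-zero $H_x$-invariant form on $|N_x|^{2\lambda}\otimes T_{x,k}$. Here $T_{x,k}$ is built from $\mathcal L_x$, a modulus character, and the $k$th symmetric power of the conormal space of the orbit. It is finite-dimensional and independent of $\lambda$. Restricting to the given torus confines $\lambda$ to a countable set.

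For all other $\lambda$, an invariant form is determined by its restriction to $U$, and so is unique up to a scalar. Choose $f_0$ with $\Lambda_0(f_0)\ne0$. Then $Z_\lambda(f)\Lambda_\lambda(f_0)=Z_\lambda(f_0)\Lambda_\lambda(f)$ outside a countable set of $\lambda$, and hence also at $\lambda=0$.
\end{proof}

\section{Cup products for $\GL_n$}\label{sec:gln}

\subsection{Notation}
From now on $G=\GL_{n/F}$, with center $Z$, and $\A$ is the ring of adeles of $F$. Fix an isomorphism $F_v\simeq\C$ for each $v|\infty$. Set $H_\infty=\SL_n(\C)^r$ and $K_\infty=\mathrm U(n)^r$. For a small open compact $K_f\subseteq G(\A_f)$, the manifold
\[Y_{K_f}=G(F)\backslash G(\A)/Z_\infty K_\infty K_f\]
has dimension $r(n^2-1)=b+t$. Let $\mathcal E$ be an irreducible finite-dimensional representation of the real group $G_\infty$ whose central character is trivial on a finite index subgroup of $\mathcal O_F^\times$. It defines a local system for $K_f$ small. We set $H^q(\mathcal E)=\varinjlim H^q(Y_{K_f},\mathcal E)$.

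A character of $F_\infty^\times$ is the infinite part of a Hecke character exactly when it is trivial on a finite index subgroup of $\mathcal O_F^\times$. Since $F$ is CM, this holds for $\prod_v z_v^{a_v}\overline z_v^{\,-c_v}$ whenever $a_v+c_v\in\Z$ and $a_v-c_v$ is a real number $e$ independent of $v$. The Hecke character then has absolute value $|\cdot|^{e/2}$. We usually suppress the index $v$.

\subsubsection{Eisenstein classes}
Let $P$ be the standard parabolic of type $(n_1,\dots,n_k)$. For Hecke characters $\chi=(\chi_1,\dots,\chi_k)$, let $I(\chi)$ be the normalized smooth induction of $\otimes_j(\chi_j\circ\det)$ from $P(\A)$. Write $\chi_{j,v}(z)=z^{a_j}\overline z^{\,-c_j}$ and
\begin{equation}\label{eqn:weights}
m_j=a_{j+1}-a_j-\tfrac12(n_j+n_{j+1}),\qquad m_j'=c_{j+1}-c_j-\tfrac12(n_j+n_{j+1}).
\end{equation}
Call $\chi$ \emph{cohomological} if all $m_j$ and $m_j'$ are non-negative integers, at every $v|\infty$.

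In that case $I(\chi)_\infty$ restricts to a representation $I(L,M)$ of $H_\infty$. Indeed, $\omega_{X,o}$ has weight $2\rho_P$, so one takes $L_o$ and $M_o$ of weights $a+\rho_P$ and $c+\rho_P$. These are the lowest weights of $V$ and $W$. In terms of fundamental weights, their highest weights at $v$ are
\begin{equation}\label{eqn:highest}
\sum_j m_j\,\omega_{n_{j+1}+\dots+n_k}\qquad\text{and}\qquad\sum_j m_j'\,\omega_{n_{j+1}+\dots+n_k}.
\end{equation}
Let $\mathcal E_\chi$ be the extension of $V^*\otimes\overline W$ to $G_\infty$ with central character inverse to that of $I(\chi)_\infty$.

Call $\chi$ \emph{dominant} if for all $i<j$ we have $|\chi_i/\chi_j|=|\cdot|^e$ with $e\ge\frac12(n_i+n_j)-1$.

\begin{lemma}\label{lem:hol}
Suppose $\chi$ is dominant, and each $\chi_i/\chi_j$ with $i\ne j$ is non-trivial on the unit circle at some infinite place. Then the Eisenstein series is holomorphic at $\chi$.
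\end{lemma}
\begin{proof}
Embed $I(\chi)$ in the principal series induced from $\mu=(\mu_1,\dots,\mu_n)$, where the $j$th block contributes $\chi_j|\cdot|^{(1-n_j)/2},\dots,\chi_j|\cdot|^{(n_j-1)/2}$. The constant term along $B$ is a sum of composites of intertwining operators for $\GL_2$. Each of these is attached to a pair $\mu_k,\mu_l$ from different blocks, with $k<l$. By hypothesis $|\mu_k/\mu_l|=|\cdot|^e$ with $e\ge0$, and $\mu_k/\mu_l\ne|\cdot|$. So these operators are holomorphic. The Eisenstein series is concentrated on $B$, so it is holomorphic too \cite[IV.1.9]{mw}. By \cite{lapid} this holds for all smooth sections, continuously in the section.
\end{proof}

A cohomological $\chi$ satisfies the second hypothesis of the lemma, because $a_j+c_j$ is strictly increasing. If $\chi$ is also dominant, we get a map $E$ from $I(\chi)$ to smooth automorphic forms. For $f\in I(\chi)_f$, Lemma \ref{lem:cocycle} shows that $E(\kappa\otimes f)$ is a closed differential form. Its class
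\[e(f)\in H^{r\dim G/P}(\mathcal E_\chi)\]
is what we call an \emph{Eisenstein class for $P$}.

For $P=B$ we allow every cohomological $\chi$. Some permutation $\chi'$ of $\chi$ is dominant. Each ratio $\chi_{i,v}/\chi_{j,v}$ with $i\neq j$ is $z^k\overline z^{\,l}$ with $kl<0$. Therefore $I(\chi)_\infty$ is irreducible and isomorphic to $I(\chi')_\infty$. We use this isomorphism and the Eisenstein series for $\chi'$.

\subsubsection{Cuspidal classes}
Let $\pi$ be a cohomological cuspidal representation. After twisting by a Hecke character, we may assume that $\pi$ is unitary and that for each $v|\infty$,
\begin{equation}\label{eqn:pi}
\pi_v\text{ is induced from }\big((z/\overline z)^{p_1},\dots,(z/\overline z)^{p_n}\big),\qquad p_1<\dots<p_n\text{ integers};
\end{equation}
see \cite[\S3]{clozel}. Such twists preserve the spans in our theorems, so we always make this normalization. The weight is regular exactly when $p_{i+1}-p_i\ge2$ for all $i$ and $v$.

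Put $p_{n+1}=\infty$. A Hecke character $\chi$ has \emph{type $i$} if at every $v|\infty$,
\[\chi_v(z)=z^{-x}\,\overline z^{\,x'},\qquad x,x'\in\tfrac12+\Z,\qquad p_i<x,x'<p_{i+1}.\]

By (\ref{eqn:pi}), $\pi_\infty$ is also of the form $I(L,M)$. Call its coefficient system $\mathcal E_\pi$. The forms $\kappa\otimes\phi$ with $\phi\in\pi_f$ are closed of degree $b$ and rapidly decreasing. So they pair with $H^t(\mathcal E_\pi^*)$ by integration \cite{borel}. The cuspidal cohomology in degree $t$ is the direct sum of pieces $H^t(\widetilde\pi)\simeq\widetilde\pi_f$.

\begin{lemma}\label{lem:project}
A $G(\A_f)$-submodule of $H^t(\mathcal E_\pi^*)$ contains $H^t(\widetilde\pi)$ if and only if it pairs non-trivially with some $\kappa\otimes\phi$.
\end{lemma}
\begin{proof}
The cocycle $\kappa$ is non-zero and $\pi$ is unitary, so $\kappa$ spans the one-dimensional relative Lie algebra cohomology of $\pi_\infty\otimes\mathcal E_\pi$ in degree $b$. The forms $\kappa\otimes\phi$ therefore pair perfectly with $H^t(\widetilde\pi)$. This gives one direction.

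For the other, use Franke's theorem \cite{franke} and the classification theorem of Jacquet--Shalika \cite{js81}. They show that at each level, $H^t(\widetilde\pi)$ is the whole generalized eigenspace for the unramified Hecke eigenvalues of $\widetilde\pi$. (Dividing by all of $Z_\infty$ is harmless. The space without this quotient fibers over $Y_{K_f}$, and the forms $d\log|\det|_v$ generate the cohomology of the fibers. So pullback is injective by Leray--Hirsch.) A class that pairs non-trivially with $\kappa\otimes\phi$ has a non-zero component in this eigenspace. A Hecke operator projects onto that component, and $\widetilde\pi_f$ is irreducible.
\end{proof}

\subsection{Global construction}
Let $\chi$ and $\xi$ be data defining Eisenstein classes for parabolics $P$ and $Q$. Assume that the central characters of $\pi$, $I(\chi)$, and $I(\xi)$ have trivial product. The global integral is
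\[Z(\phi,f,f')=\int_{G(F)Z(\A)\backslash G(\A)}\phi(g)\,E(f)(g)\,E(f')(g)\,dg.\]

\begin{proposition}\label{prop:criterion}
Suppose that (\ref{eqn:dim}) holds and that $\GL_n(\C)$ has finitely many orbits on the product of the complex flag varieties of $B$, $P$, and $Q$. Suppose that $\xi$ is dominant and that $Q$ has a block of size one. Let $\epsilon$ be a non-zero invariant form on $\mathcal E_\pi\otimes\mathcal E_\chi\otimes\mathcal E_\xi$, and use it to map cup products to $H^t(\mathcal E_\pi^*)$. Then the span of the classes $e(f)\cup e(f')$ contains $H^t(\widetilde\pi)$ if and only if $Z$ is not identically zero.
\end{proposition}
\begin{proof}
Apply Section \ref{sec:arch} to the diagonal $H_\infty\subseteq H_\infty^3$, with $X$ the product of the three flag varieties over all $v|\infty$. Then $I$ is the completed tensor product of $\pi_\infty$, $I(\chi)_\infty$, and $I(\xi)_\infty$.

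Fix vectors $\phi,f,f'$ at the finite places. Cusp forms decay rapidly, so $Z$ defines a continuous invariant form $Z_0$ on $I$. Up to a non-zero constant, the pairing of $\kappa\otimes\phi$ with $e(f)\cup e(f')$ is
\begin{equation}\label{eqn:pairing}
(Z_0\otimes\epsilon)\big(\kappa(Y_1,\dots,Y_d)\big),\qquad d=r(n^2-1).
\end{equation}
By Lemma \ref{lem:project}, it is enough to show that (\ref{eqn:pairing}) is non-zero whenever $Z_0\ne0$.

Let $q$ be the character of $Q$ given by a block of size one. Twist the inducing data $\xi$ by $|q^n/\det|^\lambda$, and extend $f'$ to a standard section. By Lemma \ref{lem:hol}, this places $Z_0$ in a holomorphic family $Z_\lambda$. The corresponding $N$ is the product over $v|\infty$ of the line bundles attached to $q^n$.

We check the hypothesis of Lemma \ref{lem:unique}. When a triple flag variety has finitely many orbits, at most one orbit consists of indecomposable triples of flags \cite[Theorem 2.3]{mwz}. The open orbit is such an orbit, since its stabilizers in $\SL_n(\C)$ are finite. So a point $x\notin U$ has, at some place, a proper decomposition $\C^n=D'\oplus D''$ compatible with all three flags. Consider the torus acting by $u^{\dim D''}$ on $D'$ and by $u^{-\dim D'}$ on $D''$. It fixes $x$. The one-dimensional graded piece belongs to one of the two summands, so the torus acts non-trivially on $N_x$.

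Hence $Z_0$ is a non-zero multiple of $\Lambda_0$, and Theorem \ref{thm:arch} shows that (\ref{eqn:pairing}) is non-zero.
\end{proof}

By \cite[Theorem 2.2]{mwz}, the finiteness hypothesis holds for the pairs of parabolics in Theorems \ref{thm:gln} and \ref{thm:gl4}.

\subsection{Proof of Theorem \ref{thm:gln}}
Take $P=B$ with data $(\chi_n,\dots,\chi_1)$, and write $\chi_{i,v}(z)=z^{-x_i}\overline z^{\,x_i'}$. Take $Q$ of type $(n-1,1)$ with data $\xi=(\xi_1,\xi_2)$. Moving a character from one Eisenstein series to the other does not change their product, so we may assume $\xi_1=1$. The product can pair with $\pi$ only if
\[\xi_2=\omega^{-1},\qquad \omega=\omega_\pi\chi_1\cdots\chi_n,\]
and we assume this too.

\begin{lemma}\label{lem:pieri}
The two sets of data are cohomological and $\epsilon$ exists if and only if each $\chi_i$ has type $i$.
\end{lemma}
\begin{proof}
Consider the holomorphic factors $V_\pi$, $V_\chi$, $V_\xi$ at one place. By (\ref{eqn:weights}) and (\ref{eqn:highest}), the highest weights of $V_\pi^*$ and $V_\chi$ are represented by
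\[\mu_i=i-p_i,\qquad \nu_i=i+\tfrac12-x_i.\]
Moreover $V_\xi=\Sym^k\C^n$, where $k=\sum_i(x_i-p_i-\frac12)=\sum_i(\mu_i-\nu_i)$. By Pieri's rule, $V_\pi^*$ occurs in $V_\chi\otimes V_\xi$ exactly when the $\nu_i$ are integers and $\mu_1\ge\nu_1\ge\mu_2\ge\dots\ge\mu_n\ge\nu_n$. This says that $x_i\in\frac12+\Z$ and $p_i<x_i<p_{i+1}$. Conversely, these conditions make all the $m_j$ in (\ref{eqn:weights}) non-negative integers. The antiholomorphic factors give the same conditions on the $x_i'$.
\end{proof}

\begin{lemma}\label{lem:js}
Suppose each $\chi_i$ has type $i$ and $\xi$ is dominant. Then $Z\neq0$ if and only if $\prod_{i=1}^nL(\pi\otimes\chi_i,\frac12)\ne0$.
\end{lemma}
\begin{proof}
For a Schwartz function $\varphi$ on $\A^n$, put
\[f'_{\varphi,s}(g)=|\det g|^s\int_{\A^\times}\varphi\big((0,\dots,0,u)g\big)\,|u|^{ns}\omega(u)\,d^\times u.\]
By dominance, $|\omega|=|\cdot|^e$ with $e+\frac n2\ge1$. Also $\omega$ is ramified at infinity. So $L(\omega,\frac n2)$ and its local factors are finite and non-zero, and the sections $f'_{\varphi,1/2}$ exhaust $I(\xi)$.

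Now $Z(\phi,f,f'_{\varphi,s})$ is the integral of Jacquet and Shalika \cite{js81}. Its unfolding needs only $\phi$ to be cuspidal. Let $\chi'$ be the dominant ordering of the $\chi_i$. Using the usual formula for the Whittaker coefficient of $E(f)$, for factorizable data and $S$ large the integral equals
\[\frac{\prod_iL(\pi\otimes\chi_i,s)}{\prod_{i<j}L^S(\chi_i'/\chi_j',1)}\;\prod_{v\in S}\frac{\Psi_v(s)}{\prod_iL(\pi_v\otimes\chi_{i,v},s)}.\]
Here $\Psi_v$ is the local Rankin-Selberg integral. The values $L^S(\chi_i'/\chi_j',1)$ are finite and non-zero. Each local quotient is entire, and is non-zero at $s=\frac12$ for suitable data \cite{jpss,jacquet}. The lemma follows.
\end{proof}

We can now prove part (2). Suppose $H^t(\widetilde\pi)$ lies in the span. Then some product pairs non-trivially with some $\kappa\otimes\phi$, so $\epsilon$ exists and $Z\ne0$. Lemmas \ref{lem:pieri} and \ref{lem:js} supply the required characters.

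Conversely, suppose $\chi_1,\dots,\chi_{n-1}$ are given. Choose $\chi_n$ of type $n$ with $x_n'-x_n$ a large integer independent of $v$. Then $\xi$ is dominant, and $L(\pi\otimes\chi_n,\frac12)\ne0$ by absolute convergence. The two lemmas and Proposition \ref{prop:criterion} show that $H^t(\widetilde\pi)$ lies in the span.

For part (1), regularity allows the choice $x_i=p_i+\frac12$ and $x_i'=p_i+\frac32$ for each $i<n$. Then $\chi_i$ is $|\cdot|^{1/2}$ times a unitary character. So $L(\pi\otimes\chi_i,\frac12)$ is a value on the edge of the critical strip, and it is non-zero by \cite{js76}. \qed

\section{The three-variable integral for $\GL_4$}\label{sec:gl4}

In this section we prove Theorem \ref{thm:gl4}. Let $n=4$, let $\pi$ have regular weight, and let $P$ and $Q$ have types $(2,2)$ and $(1,2,1)$. Equation (\ref{eqn:dim}) reads $6+4+5=15$.

\subsection{Coefficient systems}
For Hecke characters $\eta_1,\eta_2,\eta_3$, take the data
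\[\chi=(\eta_1,\eta_3^{-1}),\qquad
\xi=(\xi_1,1,\xi_3)=\big(\eta_1^{-1}\eta_2\eta_3,\ 1,\ \omega_\pi^{-1}\eta_1^{-1}\eta_2^{-1}\eta_3\big).\]
The three central characters then have trivial product. We require infinity types
\[\eta_{1,v}(z)=z^{-x}\overline z^{\,x'},\qquad\eta_{2,v}(z)=z^{-y}\overline z^{\,y'},\qquad\eta_{3,v}(z)=z^{h}\overline z^{\,-h'},\]
with all six exponents in $\frac12+\Z$ and
\begin{equation}\label{eqn:range}
p_3<x,x'<p_4,\qquad p_2+p_4<y,y'<p_3+p_4,\qquad p_1<h,h'<p_2 .
\end{equation}
By regularity, we can arrange that $x'-x=y'-y=h-h'=1$ at every place. Hecke characters with these infinity types exist, and each has absolute value $|\cdot|^{1/2}$. It follows that $\chi$ and $\xi$ are dominant.

\begin{lemma}\label{lem:coeff}
The data $\chi$ and $\xi$ are cohomological, and $\mathcal E_\pi\otimes\mathcal E_\chi\otimes\mathcal E_\xi$ has a non-zero invariant form.
\end{lemma}
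\begin{proof}
Write $V[k_1,k_2,k_3]$ for the representation of $\SL_4(\C)$ with highest weight $\sum k_i\omega_i$. Put $g_i=p_{i+1}-p_i-1$, so that $V_\pi^*=V[g_1,g_2,g_3]$. By (\ref{eqn:range}),
\[h=p_2-\tfrac12-\alpha,\qquad y=p_2+p_4+\tfrac12+\beta,\qquad x=p_3+\tfrac12+\gamma,\]
with integers $0\le\alpha\le g_1$, $0\le\beta\le g_2$, and $0\le\gamma\le g_3$. Formulas (\ref{eqn:weights}) and (\ref{eqn:highest}) give $V_\chi=V[0,k_2,0]$ and $V_\xi=V[k_1,0,k_3]$, where
\begin{align*}
k_1&=x+y+h-(p_1+p_2+p_3+p_4)-\tfrac32=g_1-\alpha+\beta+\gamma,\\
k_2&=x-h-2=g_2+\alpha+\gamma,\\
k_3&=y-x-h-\tfrac32=g_3+\alpha+\beta-\gamma .
\end{align*}
These are non-negative integers. The character identity \cite[Lemma 2.4]{ps} says that $V[g_1,g_2,g_3]$ occurs in $V[k_1,0,k_3]\otimes V[0,k_2,0]$ exactly for the triples $(k_1,k_2,k_3)$ of this form. The same computation with $x',y',h'$ handles the antiholomorphic factors.
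\end{proof}

Thus the identity that evaluates the integral at unramified places also describes its coefficient systems at infinity.

\subsection{The global integral}
\begin{lemma}\label{lem:nonzero}
For these data, $Z$ is not identically zero.
\end{lemma}
\begin{proof}
Replace each $\eta_i$ by $\eta_i|\cdot|^s$ and call the resulting integral $Z(s)$. It is holomorphic at $s=0$ by Lemma \ref{lem:hol}.

Let $\nu_P$ and $\nu_Q$ be the permutation matrices of $(12)(34)$ and $(23)$. Let $T$ be the diagonal torus, and let $R^0$ be the unipotent group with entries in positions $(1,3)$, $(1,4)$, and $(2,4)$. Then $R=TR^0$ is the stabilizer of the point $(P\nu_Q,Q\nu_P)$, whose orbit in $P\backslash G\times Q\backslash G$ is open. For $\mathrm{Re}(s)$ large, \cite[Proposition 2.2]{ps} gives the absolutely convergent expression
\[Z(s)=\int_{R^0(\A)Z(\A)\backslash G(\A)}W_\phi(g)\,f_s(\nu_Qg)\,f'_s(\nu_Pg)\,dg,\]
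where $W_\phi$ is the Whittaker function. By \cite[Theorem 2.3]{ps}, the factors outside a large finite set $S$ multiply to
\begin{equation}\label{eqn:euler}
\frac{L^S(\pi\otimes\eta_1,s+\frac12)\,L^S(\pi,\wedge^2\otimes\eta_2,s+\frac12)\,L^S(\widetilde\pi\otimes\eta_3,s+\frac12)}{D(s)},
\end{equation}
where
\[D(s)=L^S(\eta_1\eta_3,2s+1)\,L^S(\eta_1\eta_3,2s+2)\,L^S(\xi_1,s+\tfrac32)\,L^S(\xi_3^{-1},s+\tfrac32)\,L^S(\xi_1\xi_3^{-1},2s+1).\]
Those results are stated for trivial central character and for powers of modulus characters. The unfolding does not use these restrictions. At an unramified place, one reduces to their situation by twisting the three representations by unramified characters with trivial product.

The Euler products in $D(0)$ converge absolutely. At $s=0$, the three factors in the numerator of (\ref{eqn:euler}) are on the edge of the critical strip. They do not vanish there \cite{js76,shahidi}. So (\ref{eqn:euler}) has no zero at $s=0$.

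It remains to choose data at each $v\in S$ for which the local integral is entire and non-zero at $s=0$. By continuity we may work in the completed tensor product of the three local representations. Its elements are the smooth $\pi_v$-valued sections over $(P\backslash G\times Q\backslash G)(F_v)$.

Start with a vector whose Whittaker function satisfies $W(1)\ne0$. Average its translates under the three simple root groups against a Schwartz function $\varphi$ on $F_v^3$. The resulting vector $\phi_0$ has
\[W_{\phi_0}(a)=\widehat\varphi(a_1/a_2,a_2/a_3,a_3/a_4)\,W(a),\qquad a\in T(F_v).\]
Take $\widehat\varphi\ge0$, non-zero and supported near $(1,1,1)$.

Let $\sigma$ be a smooth local section of $G(F_v)\to (R\backslash G)(F_v)$, and let $u\geq 0$ be a non-zero smooth function with compact support in its domain. Let $\tau_s$ be the character by which $f_s(\nu_Qg)f'_s(\nu_Pg)$ transforms under $R$. On the open orbit, define a section by
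\[g\,\sigma(x)\mapsto\tau_s(g)\,u(x)\,\pi_v(\sigma(x))^{-1}\phi_0,\qquad g\in R(F_v),\]
and extend it by zero. It is smooth and depends holomorphically on $s$. Its local integral is a positive constant times
\[\int_{(Z\backslash T)(F_v)}W_{\phi_0}(a)\,\tau_s(a)\,\delta_R(a)^{-1}\,da .\]
This is entire in $s$. It is non-zero at $s=0$ once the support of $\widehat\varphi$ is small enough. With these data $Z(0)\ne0$.
\end{proof}

By Lemmas \ref{lem:coeff} and \ref{lem:nonzero}, Proposition \ref{prop:criterion} applies to every $\pi$ of regular weight. This proves Theorem \ref{thm:gl4}.

\end{document}
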